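\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\chiorb}{\chi_{\mathrm{orb}}}
\newcommand{\kAd}{k_{\mathrm{Ad}}}
\newcommand{\ov}[1]{\overline{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The $G_{29}$ mirror lattice]{The volume and commensurability class of the $G_{29}$ mirror lattice}
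\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yu's theorem that a mirror of the
Couwenberg--Heckman--Looijenga lattice $\mathcal C(G_{29},3)$ carries a
nonarithmetic lattice in $\PU(2,1)$ outside the twenty-two classes of
Deraux, Parker and Paupert. One application of Stokes' theorem gives both
the lattice property and the Euler characteristic. One divisibility
argument excludes the classes that survive the trace field and
compactness tests.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Margulis \cite{Margulis}, Corlette \cite{Corlette} and
Gromov--Schoen \cite{GS}, the only irreducible symmetric spaces of
noncompact type that can admit nonarithmetic lattices are the real and
complex hyperbolic spaces. For $\PU(n,1)$ with $n\ge2$, few examples
are known.

The first ones, in $\PU(2,1)$, are due to Mostow \cite{Mostow80}. They
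belong, up to commensurability, to the family of hypergeometric monodromy
groups studied in \cite{DM,Mostow86}. This family accounts for nine
nonarithmetic classes in $\PU(2,1)$; the count was completed by
Kappes--M\"oller \cite{KM} and McMullen \cite{McM}. Deraux, Parker and
Paupert \cite{DPP16,DPP} raised the total to twenty-two by means of
complex hyperbolic triangle groups.

Couwenberg, Heckman and Looijenga \cite{CHL} attached ball quotients to
the arrangements of finite complex reflection groups. Deraux described
the three-dimensional quotients explicitly \cite{DerauxVolumes} and showed
that $\Gamma_{29}=\mathcal C(G_{29},3)\subset\PU(3,1)$ is nonarithmetic
\cite{DerauxLattice}. Yu \cite{Yu} recently found a twenty-third class
in $\PU(2,1)$ by restricting this group to a mirror.

The reflecting hyperplanes of $G_{29}$ give rise to a single
$\Gamma_{29}$-orbit of mirrors of order-three reflections in $\B^3$. Fix
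one of them, $M\cong\B^2$. The group induced on $M$ by its stabilizer is
\[
 \Lambda_{29}=\Stab_{\Gamma_{29}}(M)/\Fix_{\Gamma_{29}}(M)\subset\PU(2,1).
\]
We denote by $\chiorb$ the orbifold Euler characteristic of a lattice
and by $\kAd$ the field generated by its traces in the adjoint
representation. Let $\omega=e^{2\pi i/3}$.

\begin{thm}[Yu {\cite[Theorem~1.1]{Yu}}]\label{thm:main}
The group $\Lambda_{29}$ has the following properties.
\begin{enumerate}
\item It is a lattice with noncompact quotient, and
$\chiorb(\Lambda_{29})=43/72$.
\item It is nonarithmetic, and $\kAd(\Lambda_{29})=\Q(\sqrt3)$.
\item For any neat subgroup of finite index, all elliptic curves in the
toroidal boundary are isogenous to $\C/\Z[\omega]$.
\item Its commensurability class contains no Deligne--Mostow lattice
and is none of the twenty-two classes of \cite[Appendix~A.11]{DPP}.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof. No result of
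\cite{Yu} is assumed, and every calculation is carried out by hand.

For (1), Yu first establishes finite volume by studying fixed loci in a
manifold cover. The Euler characteristic is then reduced to an
intersection number with the help of Mok's compactifications \cite{Mok}
and Mumford's good metrics \cite{Mumford}, and is confirmed by a
stratification. We arrive at the same intersection number and the same
degree $24$, and the idea of computing volumes in this way is that of
Deraux \cite{DerauxVolumes}. However, we stay on the ambient quotient and
truncate the K\"ahler potential at its cusp, a standard device in
pluripotential theory. Stokes' theorem then evaluates the volume of
$\Lambda_{29}\backslash M$ directly, and the lattice property follows.

Part (2) is proved much as in \cite{Yu}. For (3) we also follow \cite{Yu}
in passing to the ambient cusp. No cusp group has to be computed, because
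a product of two generators acts there as the scalar $\omega$.

For (4), two classes remain once the trace field and compactness are
taken into account. Yu excludes one by the boundary invariant of
Yu--Zheng \cite{YuZheng}. For the other, Yu follows
\cite[Proposition~7.9]{DPP} and bounds an index by combining Margulis'
commensurator theorem, Parker's lower bound for cusp volumes
\cite{Parker}, and an explicit upper bound for the maximal cusp of a
Mostow group. We keep the theorems of Margulis and Parker and need nothing
further. In both cases a common overgroup would have Euler characteristic
at most $1/144$, and Parker's bound already forbids this.

Section~\ref{sec:divisor} describes the image of the mirror in the ambient
quotient. Section~\ref{sec:volume} proves (1), Section~\ref{sec:trace}
proves (2) and (3), and Section~\ref{sec:comparison} proves (4).

From now on $\Gamma=\Gamma_{29}$ and $\Lambda=\Lambda_{29}$.
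Commensurability is understood up to conjugation. Balls have holomorphic
sectional curvature $-1$. With this normalization the
Chern--Gauss--Bonnet theorem, which holds in finite volume \cite{CG},
reads
\begin{equation}\label{eq:GB}
 \vol(\Lambda'\backslash\B^2)=\frac{8\pi^2}{3}\,\chiorb(\Lambda')
\end{equation}
for every lattice $\Lambda'\subset\PU(2,1)$; see also \cite{HP}.

\section{The mirror divisor}\label{sec:divisor}

\subsection{The ambient quotient}

The following data on $G_{29}$ are taken from \cite{ST} and
\cite[\S5.3 and Figure~10]{DerauxVolumes}. The group
$G_{29}\subset\operatorname{GL}_4(\Q(i))$ has order $7680$, and its center
consists of the four scalars $\pm1,\pm i$. Thus its projective image
$PG_{29}$ has order $1920$. It contains forty reflections, all conjugate
and of order two, which define forty planes in $\PP^3$. There is an orbit
of twenty points lying on twelve planes each, and an orbit of forty points
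lying on nine planes each.

Let $Y$ be the blowup of $\PP^3$ at the twenty points, and let
$Y^0\subset Y$ be the complement of the forty points. Write $H$ for the
hyperplane class, $E$ for the sum of the exceptional divisors, and
$S_1,\dots,S_{40}$ for the strict transforms of the planes. Put
$X=\Gamma\backslash\B^3$, with quotient map $\rho\colon\B^3\to X$.

\begin{thm}[{\cite[Theorem~6.2]{CHL},
\cite[Proposition~2(2) and \S5.3]{DerauxVolumes}}]\label{thm:model}
The quotient $X$ has one cusp and is isomorphic to $Y^0/PG_{29}$. The
divisor $D=\rho(M)$ is the image of each $S_k\cap Y^0$. The orbifold
canonical class of $X$ pulls back to the restriction to $Y^0$ of
\[
 A=K_Y+\frac13\sum_{k=1}^{40}S_k+\frac23E.
\]
\end{thm}

Let $\phi\colon Y\to\ov X=Y/PG_{29}$ be the quotient map. Then
$\ov X=X\cup\{c\}$, where $c$ is the image of the forty deleted points.
Since $K_Y=-4H+2E$ and $\sum S_k=40H-12E$, we have
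$\frac14A=\frac13(7H-E)$. The surface $S=S_1$ is a plane blown up at
$20\cdot12/40=6$ points, so
\begin{equation}\label{eq:43}
 \Bigl(\frac14A\Bigr)^2\cdot S=\frac{49-6}{9}=\frac{43}{9}.
\end{equation}

\subsection{Two maps onto the divisor}

\begin{lem}\label{lem:degrees}
\leavevmode
\begin{enumerate}
\item The map $\phi\colon S\to\phi(S)$ has degree $24$, and $D$ is not
compact.
\item The group $\Lambda$ is discrete. The map $\Lambda\backslash M\to D$
is proper, surjective and generically injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The stabilizer of $S$ in $PG_{29}$ has order $1920/40=48$. Suppose
that $g\in G_{29}$ fixes $S$ pointwise. The corresponding linear
hyperplane is defined over $\Q(i)$, so $g$ acts on it by a root of unity
in $\Q(i)$. Up to a central element, $g$ is therefore the identity or the
reflection in that hyperplane. Hence the stabilizer acts on $S$ through a
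group of order $24$. A generic point of $S$ lies on no other $S_k$, so a
generic fiber is a free orbit of this group. The planes are permuted
transitively and some of them contain deleted points. Thus the connected
surface $\phi(S)$ contains $c$, and $D=\phi(S)\setminus\{c\}$ is not
compact.

(2) The stabilizer of $M$ acts properly discontinuously on $M$, so
$\Lambda$ is discrete. Each translate of $M$ is the fixed locus of an
element of $\Gamma$. Hence a compact set $K\subset\B^3$ meets only finitely
many translates $\gamma_jM$. The preimage of $\rho(K)$ in
$\Lambda\backslash M$ is covered by the compact sets
$M\cap\gamma_j^{-1}K$, which proves properness. Finally, let $x\in M$ lie
on no other translate. If $\gamma x\in M$, then $x\in\gamma^{-1}M$, and so
$\gamma$ stabilizes $M$.
\end{proof}

\subsection{The ambient cusp}\label{sec:cusp}

We use the standard structure of a cusp of finite volume \cite{Aus,GR}.
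Place a cusp point of $\Gamma$ at infinity in the Siegel model
\[
 \B^3=\{(w,z)\in\C\times\C^2: u>0\},\qquad u=\operatorname{Im}w-|z|^2.
\]
Its stabilizer $\Gamma_\infty$ preserves $u$ and consists of maps
\begin{equation}\label{eq:cusp}
 (w,z)\longmapsto(w+\ell(z),\,Uz+t),
\end{equation}
with $\ell$ affine and $U$ unitary. The matrices $U$ form a finite group,
whose order we call $N$. The vectors $t$ that occur with $U=I$ form a
lattice $\Omega\subset\C^2$. For large $r$, the quotient
$X_r=\Gamma_\infty\backslash\{u>r\}$ is an open subset of $X$. Its
complement is compact because $X$ has only one cusp. Hence the sets
$X_r\cup\{c\}$ form a basis of neighborhoods of $c$ in $\ov X$.

\section{The volume of the mirror quotient}\label{sec:volume}

Write $dd^c=\frac{i}{2\pi}\partial\ov\partial$ and put
\begin{equation}\label{eq:theta}
 \theta=-dd^c\log u=d\log u\wedge d^c\log u+\frac1u\,dd^c|z|^2.
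\end{equation}
The K\"ahler form of $\B^3$ is $4\pi\theta$, so the volume form of $M$ is
$8\pi^2\theta^2$. The canonical bundle $K_{\B^3}$ has an invariant metric
in which $\eta=dw\wedge dz_1\wedge dz_2$ has squared norm $u^4$. Its Chern
form is $4\theta$.

Smoothness on the singular space $\ov X$ is meant with respect to local
embeddings in affine space. In particular, smooth forms on $\ov X$ pull
back to smooth forms on $Y$ and on $\B^3$.

\begin{lem}\label{lem:potential}
There exist a smooth closed $(1,1)$-form $\theta_0$ on $\ov X$, a smooth
$\Gamma$-invariant function $\psi$ on $\B^3$, and a number $r$ such that
\[
 [\phi^*\theta_0]=\tfrac14A,\qquad \theta=\rho^*\theta_0+dd^c\psi,
\]
and such that $\theta_0=0$ and $\psi=-\log u$ on $X_r$.
\end{lem}

\begin{proof}
Let $m$ be a multiple of $N$ and of the order of every finite subgroup of
$\Gamma$; it exists by Selberg's lemma. Then $K_{\B^3}^{\otimes m}$
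descends to a line bundle $\mathcal L$ on $X$, whose class is $m$ times the
orbifold canonical class. The map \eqref{eq:cusp} multiplies $\eta$ by
$\det U$, so $\eta^m$ trivializes $\mathcal L$ in a punctured neighborhood
of $c$. Use this trivialization to extend $\mathcal L$ to $\ov X$. Deleting
finitely many points from a smooth threefold does not change $H^2$. Hence
$c_1(\phi^*\mathcal L)=mA$ by Theorem~\ref{thm:model}.

By a partition of unity, choose a smooth metric $\|\cdot\|_0$ on
$\mathcal L$ with $\|\eta^m\|_0=1$ near $c$. Let $4m\theta_0$ be its Chern
form. Define $\psi$ by $\|\cdot\|^2=e^{-4m\psi}\|\cdot\|_0^2$, where
$\|\cdot\|$ is the invariant metric on $K_{\B^3}^{\otimes m}$. Comparing
Chern forms gives the formula for $\theta$, and evaluating on $\eta^m$
gives $\psi=-\log u$ near $c$.
\end{proof}

\begin{prop}\label{prop:volume}
We have $\displaystyle\int_{\Lambda\backslash M}\theta^2=\frac{43}{216}$.
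\end{prop}

\begin{proof}
Fix a smooth convex function $f$ on $\R$ that is constant on
$(-\infty,-1]$ and equal to the identity on $[0,\infty)$. Thus
$0\le f'\le1$. Put
\[
 \psi_n=f(\psi+n)-n,\qquad \theta_n=\rho^*\theta_0+dd^c\psi_n.
\]
On $\{\psi>-n\}$ we have $\theta_n=\theta$. For large $n$ this set contains
the compact set $X\setminus X_r$. On $X_r$ we have
\[
 \theta_n=f'(\psi+n)\,\theta+f''(\psi+n)\,d\psi\wedge d^c\psi,
\]
and $0\le d\psi\wedge d^c\psi\le\theta$ there by \eqref{eq:theta}.
Therefore, for all large $n$,
\begin{equation}\label{eq:dominate}
 0\le\theta_n\le C\theta\quad\text{on }\B^3,\qquad C=1+\max f''.
\end{equation}

The form $\theta_0$ vanishes near $c$, and $\psi_n$ is constant near $c$.
By the properness in Lemma~\ref{lem:degrees}, the forms $\rho^*\theta_0$,
$\theta_n$ and $d^c\psi_n$ have compact support on the orbifold
$\Lambda\backslash M$. Moreover
\[
 \theta_n^2-\rho^*\theta_0^2
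 =d\bigl(d^c\psi_n\wedge(\theta_n+\rho^*\theta_0)\bigr).
\]
Stokes' theorem, the two degrees in Lemma~\ref{lem:degrees}, and
\eqref{eq:43} now give
\[
 \int_{\Lambda\backslash M}\theta_n^2
 =\int_{\Lambda\backslash M}\rho^*\theta_0^2
 =\int_D\theta_0^2
 =\frac1{24}\int_S\phi^*\theta_0^2
 =\frac{43}{216}.
\]
The forms $\theta_n^2$ are nonnegative on $M$ and converge pointwise to
$\theta^2$. By Fatou's lemma, $\theta^2$ is integrable on
$\Lambda\backslash M$. Since $\theta_n^2\le C^2\theta^2$ by
\eqref{eq:dominate}, dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The discrete group $\Lambda$ has covolume $8\pi^2\cdot43/216$, so it is a
lattice. By \eqref{eq:GB}, $\chiorb(\Lambda)=3\cdot43/216=43/72$. The
quotient is not compact because it maps onto $D$.
\end{proof}

\section{The trace field and the boundary curves}\label{sec:trace}

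We use the generators found by Deraux
\cite[\S5.2 and Proposition~5.4]{DerauxLattice}. Put $a=1/(\omega-1)$ and
$b=(1+i)\ov\omega a$, so that $|a|^2=1/3$ and $|b|^2=2/3$. Give $\C^4$ the
Hermitian form, linear in the first variable, for which the standard basis
vectors have norm one and
\begin{gather*}
 \langle e_2,e_1\rangle=\langle e_3,e_2\rangle=\langle e_4,e_3\rangle=a,\\
 \langle e_4,e_2\rangle=b,\qquad
 \langle e_3,e_1\rangle=\langle e_4,e_1\rangle=0.
\end{gather*}
Its signature is $(3,1)$, and $\B^3$ is the set of negative lines. The group
$\Gamma$ is generated by the reflections
\[
 R_j(v)=v+(\omega-1)\langle v,e_j\rangle e_j,\qquad 1\le j\le4.
\]
We may take for $M$ the mirror of $R_1$, which is the set of negative lines
in $e_1^\perp$.

\subsection{The adjoint trace field}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
An element of $\PU(2,1)$ with unitary lift $g$ has adjoint trace
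$|\tr g|^2-1$. The $R_j$ and the subspace $e_1^\perp$ are defined over
$\Q(i,\omega)$. Hence $\kAd(\Lambda)$ is contained in
$\Q(i,\omega)\cap\R=\Q(\sqrt3)$, and it suffices to find one irrational
adjoint trace.

As in \cite{Yu}, consider $T=(R_1R_2)^3$. On the positive definite plane
spanned by $e_1,e_2$, the product $R_1R_2$ has matrix
$\omega\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$, whose
cube is $-I$. On the orthogonal complement it is the identity. Thus $T$
preserves $e_1^\perp$ and acts on it as the reflection of order two in the
vector $x=e_2-ae_1$, where $\langle x,x\rangle=2/3$. The element
$P=R_3R_4R_3^{-1}$ is the reflection with multiplier $\omega$ in the unit
vector $y=R_3e_4=e_3+e_4\in e_1^\perp$. Since $\langle y,x\rangle=a+b$,
\[
 s:=\langle Ty,y\rangle=1-3|a+b|^2=1-|1+(1+i)\ov\omega|^2=-1-\sqrt3.
\]
On $e_1^\perp$ we have $\tr T=1$ and $\tr(TP)=\tr T+(\omega-1)s$. Therefore
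\[
 |\tr(TP)|^2=1-3s+3s^2=16+9\sqrt3,
\]
and $\kAd(\Lambda)=\Q(\sqrt3)$.

An arithmetic lattice in $\PU(2,1)$ with noncompact quotient is
commensurable with the integral unitary group of a Hermitian form over an
imaginary quadratic field; see \cite[\S3]{Stover}. The adjoint trace field
depends only on the commensurability class \cite{Vinberg}, so it equals
$\Q$ for such a lattice. Hence $\Lambda$ is nonarithmetic.
\end{proof}

\subsection{The boundary curves}

\begin{lem}\label{lem:scalar}
The lattice $\Omega\subset\C^2$ of Section~\ref{sec:cusp} satisfies
$\omega\Omega=\Omega$.
\end{lem}

\begin{proof}
The vector $q=e_2-ae_1-\ov be_4$ is orthogonal to $e_1$ and $e_4$. It is
also orthogonal to $e_2$, because $|a|^2+|b|^2=1$. Thus $q$ is isotropic
and is fixed by $R_1,R_2,R_4$, so the group they generate has no loxodromic
element. Their fixed planes in $\PP^3$ meet only at $[q]$, so this group
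fixes no point of $\B^3$ and is infinite. By Selberg's lemma it has an
element of infinite order, which must be parabolic. Hence $[q]$ is a cusp
point of $\Gamma$. As $X$ has one cusp, we may take it to be the point at
infinity.

Choose an isotropic vector $q'$ orthogonal to $e_1,e_4$ with
$\langle q',q\rangle=1$. Siegel coordinates are given by
$(w,z)\mapsto[q'+z_1e_1+z_2e_4+\frac i2wq]$. In these coordinates $R_1R_4$
is the map $(w,z)\mapsto(w,\omega z)$. Conjugation by this element of
$\Gamma_\infty$ multiplies $\Omega$ by $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\Lambda'\subset\Lambda$ be neat of finite index, and let
$\xi\in\partial M$ be a cusp point of $\Lambda'$. A parabolic element of
$\Lambda'$ fixing $\xi$ is the restriction of a parabolic element of
$\Gamma$. After replacing $M$ by a translate, we may therefore assume that
$\xi=\infty$. Then $M$ is defined by a condition $z\in z_0+W$, where
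$W\subset\C^2$ is a one-dimensional linear subspace. The stabilizer of
$\xi$ in $\Lambda'$ acts on $z_0+W$ by a lattice of translations
$\Omega'\subset W$, and the boundary curve at $\xi$ is $W/\Omega'$.

Each of these translations is induced by an element of $\Gamma_\infty$,
whose $N$-th power has $U=I$ in \eqref{eq:cusp}. It follows that
$N\Omega'\subset\Omega\cap W$. Thus the discrete group $\Omega\cap W$ is a
lattice in $W$ commensurable with $\Omega'$. By Lemma~\ref{lem:scalar} it
is a module over the principal ideal domain $\Z[\omega]$, necessarily free
of rank one. Hence $W/\Omega'$ is isogenous to $\C/\Z[\omega]$.
\end{proof}

\section{Comparison with the known classes}\label{sec:comparison}

We need two classical results. Margulis \cite[Theorem~IX.1.13]{Margulis}
proved that the commensurator of a nonarithmetic lattice in $\PU(2,1)$ is
again a lattice. Parker \cite[Theorem~4.1]{Parker} proved that a complex
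hyperbolic $2$-orbifold with a cusp has volume at least $1/4$, in our
normalization of the curvature; see also \cite[\S1]{Stover}.

\begin{lem}\label{lem:gcd}
Let $\Lambda_1,\Lambda_2\subset\PU(2,1)$ be commensurable nonarithmetic
lattices with noncompact quotients. Then every positive element of
$\Z\,\chiorb(\Lambda_1)+\Z\,\chiorb(\Lambda_2)$ is greater than $1/106$.
\end{lem}

\begin{proof}
After a conjugation, both groups have finite index in their common
commensurator $\widehat\Lambda$. Both Euler characteristics are then
integer multiples of $\chiorb(\widehat\Lambda)$, and so is any integer
combination of them. The quotient $\widehat\Lambda\backslash\B^2$ has a
cusp, so Parker's bound and \eqref{eq:GB} give
\[
 \chiorb(\widehat\Lambda)\ge\frac{3}{32\pi^2}>\frac1{106}.\qedhere
\]
\end{proof}

We now recall the data we need from \cite[Appendix~A]{DPP}, in the notation
used there. The twenty-two classes include those of all nonarithmetic
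Deligne--Mostow lattices in $\PU(2,1)$. For nineteen of them, the adjoint
trace field either has degree greater than two or is $\Q(\sqrt d)$ with
$d\in\{2,5,6,7,21\}$. The other three appear in Table~\ref{tab:classes}.

\begin{table}[htbp]
\centering
\begin{tabular}{llc}
\toprule
Representative & Quotient & $\chiorb$\\
\midrule
$\Gamma(4,1/12)$ & compact & not needed\\
$\Gamma(6,1/6)$ & noncompact & $11/144$\\
$\mathcal T(4,\mathbf E_2)$ & noncompact & $17/32$\\
\bottomrule
\end{tabular}
\medskip
\caption{The classes in \cite[Appendix~A.11]{DPP} with adjoint trace field
$\Q(\sqrt3)$.}
\label{tab:classes}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Arithmeticity, the adjoint trace field and compactness of the quotient are
invariants of the commensurability class. By parts (1) and (2), they
separate $\Lambda$ from the arithmetic Deligne--Mostow lattices, from the
nineteen classes with another field, and from $\Gamma(4,1/12)$. For the
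last two rows of Table~\ref{tab:classes} we have
\[
 47\cdot\frac{11}{144}-6\cdot\frac{43}{72}=\frac1{144},\qquad
 9\cdot\frac{17}{32}-8\cdot\frac{43}{72}=\frac1{288}.
\]
Both numbers are positive and less than $1/106$, so Lemma~\ref{lem:gcd}
excludes both classes.
\end{proof}

\begin{rmk}
Since $7\cdot\frac{11}{144}-\frac{17}{32}=\frac1{288}$, the same lemma
recovers the known fact \cite{KM,McM,DPP} that the last two rows of
Table~\ref{tab:classes} are distinct classes.
\end{rmk}

\begin{thebibliography}{DPP21}

\bibitem[Aus60]{Aus}
L.~Auslander, \emph{Bieberbach's theorems on space groups and discrete
uniform subgroups of Lie groups}, Ann. of Math. (2) \textbf{71} (1960),
579--590.

\bibitem[CG85]{CG}
J.~Cheeger and M.~Gromov, \emph{On the characteristic numbers of complete
manifolds of bounded curvature and finite volume}, Differential geometry
and complex analysis, Springer, 1985, 115--154.

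\bibitem[CHL05]{CHL}
W.~Couwenberg, G.~Heckman and E.~Looijenga, \emph{Geometric structures on
the complement of a projective arrangement}, Publ. Math. IH\'ES
\textbf{101} (2005), 69--161.

\bibitem[Cor92]{Corlette}
K.~Corlette, \emph{Archimedean superrigidity and hyperbolic geometry},
Ann. of Math. (2) \textbf{135} (1992), 165--182.

\bibitem[Der20a]{DerauxLattice}
M.~Deraux, \emph{A new nonarithmetic lattice in $\PU(3,1)$}, Algebr. Geom.
Topol. \textbf{20} (2020), 925--963.

\bibitem[Der20b]{DerauxVolumes}
M.~Deraux, \emph{Volumes of $3$-ball quotients as intersection numbers},
Trans. Amer. Math. Soc. \textbf{373} (2020), 343--383.

\bibitem[DM86]{DM}
P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions
and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63}
(1986), 5--89.

\bibitem[DPP16]{DPP16}
M.~Deraux, J.~R. Parker and J.~Paupert, \emph{New non-arithmetic complex
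hyperbolic lattices}, Invent. Math. \textbf{203} (2016), 681--771.

\bibitem[DPP21]{DPP}
M.~Deraux, J.~R. Parker and J.~Paupert, \emph{New nonarithmetic complex
hyperbolic lattices II}, Michigan Math. J. \textbf{70} (2021), 133--205.

\bibitem[GR70]{GR}
H.~Garland and M.~S. Raghunathan, \emph{Fundamental domains for lattices in
($\R$-)rank $1$ semisimple Lie groups}, Ann. of Math. (2) \textbf{92}
(1970), 279--326.

\bibitem[GS92]{GS}
M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and
$p$-adic superrigidity for lattices in groups of rank one}, Publ. Math.
IH\'ES \textbf{76} (1992), 165--246.

\bibitem[HP96]{HP}
S.~Hersonsky and F.~Paulin, \emph{On the volumes of complex hyperbolic
manifolds}, Duke Math. J. \textbf{84} (1996), 719--737.

\bibitem[KM16]{KM}
A.~Kappes and M.~M\"oller, \emph{Lyapunov spectrum of ball quotients with
applications to commensurability questions}, Duke Math. J. \textbf{165}
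(2016), 1--66.

\bibitem[Mar91]{Margulis}
G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups},
Springer, 1991.

\bibitem[McM17]{McM}
C.~T. McMullen, \emph{The Gauss--Bonnet theorem for cone manifolds and
volumes of moduli spaces}, Amer. J. Math. \textbf{139} (2017), 261--291.

\bibitem[Mok12]{Mok}
N.~Mok, \emph{Projective algebraicity of minimal compactifications of
complex-hyperbolic space forms of finite volume}, Perspectives in analysis,
geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012, 331--354.

\bibitem[Mos80]{Mostow80}
G.~D. Mostow, \emph{On a remarkable class of polyhedra in complex
hyperbolic space}, Pacific J. Math. \textbf{86} (1980), 171--276.

\bibitem[Mos86]{Mostow86}
G.~D. Mostow, \emph{Generalized Picard lattices arising from half-integral
conditions}, Publ. Math. IH\'ES \textbf{63} (1986), 91--106.

\bibitem[Mum77]{Mumford}
D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact
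case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem[Par98]{Parker}
J.~R. Parker, \emph{On the volumes of cusped, complex hyperbolic manifolds
and orbifolds}, Duke Math. J. \textbf{94} (1998), 433--464.

\bibitem[ST54]{ST}
G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups},
Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[Sto11]{Stover}
M.~Stover, \emph{Volumes of Picard modular surfaces}, Proc. Amer. Math.
Soc. \textbf{139} (2011), 3045--3056.

\bibitem[Vin71]{Vinberg}
E.~B. Vinberg, \emph{Rings of definition of dense subgroups of semisimple
linear groups}, Math. USSR Izv. \textbf{5} (1971), 45--55.

\bibitem[Yu26]{Yu}
C.~Yu, \emph{A nonarithmetic lattice from a mirror in the
Couwenberg--Heckman--Looijenga construction}, arXiv:2611.00270.

\bibitem[YZ24]{YuZheng}
C.~Yu and Z.~Zheng, \emph{Commensurability among Deligne--Mostow monodromy
groups}, arXiv:2411.09682.

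\end{thebibliography}
\end{document}
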